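\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{Non-equilibrium tracer mobility in quenched adsorbate layers: exact limits and bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Surface diffusion, Growth, Lattice-gas models, Tungsten, Oxygen
\end{keyword}

\begin{abstract}
This Letter concerns the late-time behavior of the non-equilibrium tracer mobility introduced in Monte Carlo studies of O/W(110). Our results are proved for every two-dimensional lattice gas with finite-range interactions, at every positive temperature, and uniformly in the system size. After a quench from a random state, the mobility converges to the equilibrium diffusion tensor whenever the pure phases have a common tracer conductivity. Otherwise it obeys bounds of the Wiener, Dykhne and Hashin--Shtrikman types for a composite of these phases. For an attractive lattice gas at low temperature, it remains strictly below the equilibrium value of the infinite system, however long one waits. We discuss the consequences for diffusion barriers measured during $p(2\times1)$ ordering.
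\end{abstract}
\end{frontmatter}

\section{Introduction}

Diffusion data for adatoms are often taken while the layer is growing or ordering, and are then interpreted with equilibrium concepts \cite{Ala02}. In equilibrium, a tagged adatom performs Brownian motion on large scales, with a positive diffusion tensor given by a variational formula \cite{KV,DFGW,Spo90}. For an ordering layer, Vattulainen {\it et al.} \cite{Vat96} defined tracer and collective mobilities within successive time slices after a quench. Their simulations of O/W(110) on a $30\times30$ lattice gave effective barriers that rise towards the equilibrium barrier. Later simulations addressed spreading profiles, the anisotropy of the $p(2\times1)$ phase, and steps \cite{Nik01,Mas07}.

A small lattice eventually equilibrates, but a macroscopic layer can coarsen throughout an experiment. It is then not clear that the mobility approaches an equilibrium quantity. Even its time dependence can be anomalous, as Godr\`eche and Luck found for the Ising chain \cite{GL}. The closest rigorous results concern systems whose equilibrium states are product measures. These include tracer motion out of equilibrium for simple exclusion \cite{Qua92,Rez94} and one-dimensional zero-range processes \cite{JLS}, and the convergence of the finite-size diffusion constant for simple exclusion \cite{LOV,Jar06}. The corresponding theory of collective diffusion with interactions \cite{VY} assumes mixing conditions that fail in an ordered phase.

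In this work, we treat the tracer mobility of Ref.~\cite{Vat96} for arbitrary finite-range interactions. We assume nothing about mixing, the growth law, or the shapes of the domains. We find the limit of the mobility when the pure phases conduct tracers equally well, and bound it when they do not. The bounds are familiar for static composites \cite{HS,Dyk,Mil}. What is new, to our knowledge, is that they hold for a microscopic system which generates and continually rearranges its own domain pattern. We then apply them to O/W(110), and to a model in which the equilibrium value is provably not attained.

\section{Model and methods}

We place $N$ adatoms on a periodic $M\times M$ square lattice, with occupation numbers $\eta_x\in\{0,1\}$ and $N/M^2\to\theta\in(0,1)$. The sites of W(110) form a linear image of this lattice. The Hamiltonian $H$ is translation invariant and has finite range $R$, and $\beta=1/k_BT<\infty$. Exchanging the contents of $x$ and $y$ gives the configuration $\eta^{xy}$.

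Time is continuous. For a nearest-neighbor bond $b$, the jump $\eta\to\eta^b$ has rate $c_b(\eta)$, which is positive if exactly one end of $b$ is occupied and zero otherwise. The rates are translation covariant, have finite range, and satisfy detailed balance. An example is the transition dynamics algorithm (TDA) used in Ref.~\cite{Vat96},
\[
c_b=\min\{1,e^{-\beta(\delta E/2+\Delta)}\}\,\min\{1,e^{-\beta(\delta E/2-\Delta)}\},
\]
where $\delta E$ is the energy change and $\Delta\ge0$. At time zero, all configurations are equally likely. Constants $C,c>0$ depend only on the model, $T$ and $\theta$.

Let $X_s$ be the unwrapped position of a uniformly chosen adatom, and let $\delta X=X_{t+\tau}-X_t$. The mobility in the window $[t,t+\tau]$ and the associated tracer conductivity are
\[
D=\frac{1}{2\tau}\E[\delta X\otimes\delta X],\qquad \Sigma=\frac{N}{M^2}D .
\]
Thus $\tau D_{ii}/2$ is the quantity $\xi_{ii}$ of Ref.~\cite{Vat96}, and $D$ is proportional to its mean slope over the window. We write $\langle\cdot\rangle$ for the expectation averaged over all times in the window.

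Next we recall the equilibrium quantities. Let $\varphi_{\rm eq}(\theta)$ be $\beta$ times the canonical free energy per site. It is convex and continuous, and we fix a chemical potential $\lambda$ for which $\beta\lambda$ is a subgradient at $\theta$. A {\em pure phase} $\alpha$ is a Gibbs state at $\lambda$ that is invariant and ergodic under all lattice translations. Antiphase domains therefore belong to the same pure phase. The coverages $\rho_\alpha$ are bounded away from 0 and 1.

For a function $u(x,\eta)$ of the tracer position and the configuration, put $\nabla_bu=u(x^b,\eta^b)-u(x,\eta)$, where $x^b$ is the position after the jump. Put also
\[
\LL u=\sum_bc_b\nabla_bu,\qquad
(\omega,\omega')_\alpha=\tfrac12\,\alpha\Big[\eta_0\sum_bc_b\,\omega_b\omega_b'\Big].
\]
The tracer diffusion tensor of the phase is $\sigma_\alpha/\rho_\alpha$, where \cite{Spo90}
\begin{equation}
p\cdot\sigma_\alpha p=\inf_g\|\nabla(p\cdot x+g)\|_\alpha^2 . \label{var}
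\end{equation}
Here $g$ runs over local functions of the configuration seen from $x$. An infinite system in the state $\int\alpha\,m(d\alpha)$, with mean coverage $\theta$, has the equilibrium tensor $\bar\sigma/\theta$, where $\bar\sigma=\int\sigma_\alpha\,m(d\alpha)$.

We need four tools. The first is the resolvent construction of Ref.~\cite{KV}, carried out for all phases at once.

\medskip\noindent{\bf Lemma 1.} {\em There are local vector functions $g_k$ such that $u_k=p\cdot(x+g_k)$ has the following properties for every $\alpha$ and $p$. First, $\eta_0\LL u_k\to0$ in $L^2(\alpha)$. Second, $\nabla u_k$ converges in norm, boundedly in $\alpha$, to a limit $h_p$ with $\|h_p\|_\alpha^2=(h_p,\nabla(p\cdot x))_\alpha=p\cdot\sigma_\alpha p$.}

\noindent{\em Proof.} By linearity, let $p$ be a coordinate vector, and put $\epsilon=1/k$. Let $P_s$ be the semigroup of the configuration seen from the tracer. By the finite speed of propagation \cite{Lig}, the dependence of $\int_0^{s_0}e^{-\epsilon s}P_s\LL(p\cdot x)\,ds$ on single sites is summable. Taking $s_0$ large and freezing distant sites gives a local $g$ such that $u=p\cdot x+g$ obeys $|\epsilon g-\LL u|\le\epsilon$.

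Detailed balance and translation invariance give
\begin{equation}
(\nabla G,\nabla u)_\alpha=-\alpha[\eta_0G\,\LL u] \label{ibp}
\end{equation}
for every bounded function $G$ of the configuration seen from $x$. The choice $G=g$ yields
\[
\tfrac{\epsilon}{2}\,\alpha[\eta_0g^2]+\|\nabla u\|_\alpha^2\le(\nabla(p\cdot x),\nabla u)_\alpha+\tfrac{\epsilon}{2}.
\]
Both terms on the left are therefore bounded, so $\eta_0\LL u\to0$. By (\ref{ibp}), every weak limit of $\nabla u$ is orthogonal to all local gradients, and is thus the minimizer $h_p$ of (\ref{var}). The last inequality then gives convergence in norm. $\square$

\medskip
Let $\pi$ be the canonical Gibbs measure on the finite lattice. The law at time $s$ is $f_s\pi$, with $f_s$ positive and translation invariant. If $S$ is its entropy, we define
\[
\varphi(s)=\frac{\beta\E H-S}{M^2},\qquad
I_s=\frac1{M^2}\sum_b\pi\Big[\Big(\sqrt{f_s^{\,b}}-\sqrt{f_s}\Big)^2\Big],
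\]
where $f^b(\eta)=f(\eta^b)$. The usual entropy production inequality \cite{GPV} reads
\begin{equation}
\int_t^{t'}I_s\,ds\le C[\varphi(t)-\varphi(t')]\le C. \label{diss}
\end{equation}
The second tool is the moving particle lemma \cite{SY,Qua06}, whose proof we include.

\medskip\noindent{\bf Lemma 2.} {\em At any time, $\pi[(\sqrt{f^{xy}}-\sqrt f)^2]\le C|x-y|^2I$. Hence, for $\Phi\ge0$,}
\begin{equation}
\E\,\Phi(\eta^{xy})\le C\,\E\Phi+C\|\Phi\|_\infty|x-y|^2I. \label{transfer}
\end{equation}

\noindent{\em Proof.} At bounded distance, the exchange is a bounded product of bond exchanges. Otherwise, choose sites on a shortest path from $x$ to $y$, with spacings between $R+1$ and $2R+2$, and number them $0,\dots,n$. Given all other sites, their weight is $\exp\sum_i\gamma_i\eta_i$ with bounded $\gamma_i$.

We move an adatom from $i$ to an empty site $j>i+1$ recursively. Let $k$ maximize $\gamma$ strictly between them. If $\eta_k=0$, perform $i\to k$ and then $k\to j$. If $\eta_k=1$, use the opposite order. Each pair $(l,l+1)$ is used once.

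When that pair is used, the left endpoints of the nested tasks form a chain $0=i_0<i_1<\dots$ ending at $l$, along which $\gamma_{i_1}\ge\gamma_{i_2}\ge\dots$. Each $i_a$ then holds the original content of $i_{a+1}$, and $l$ holds that of $0$. The same is true on the right. So the current configuration is a fixed permutation of $\eta$, and by telescoping its weight differs by a bounded factor. The Schwarz inequality gives the first claim. The second follows from $f\le2f^{xy}+2(\sqrt{f^{xy}}-\sqrt f)^2$. $\square$

\medskip
The third tool is a non-stationary form of the forward--backward martingale decomposition \cite{LZ}. Put $a_b=(f_s-f_s^{\,b})/(f_s+f_s^{\,b})$, so that $|a_b|\le1$ and $\E a_b^2\le2I_s$.

\medskip\noindent{\bf Lemma 3.} {\em Let $u(x,\eta)$ be a linear function of $x$ plus a periodic function. Its change over the window is}
\begin{equation}
\delta u=Y+\int\sum_bc_ba_b\nabla_bu\,ds,\qquad
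\E|Y|^2\le\int\E\sum_bc_b(1+a_b^2)|\nabla_bu|^2ds. \label{fb}
\end{equation}

\noindent{\em Proof.} Split each jump of $u$ into the fractions $(1\pm a_b)/2$, evaluated before the jump. Compensate the sum of the first parts forward in time, and that of the second parts backward in time. The reversed rates are $c_b(1-a_b)/(1+a_b)$, and $a_b(\eta^b)=-a_b(\eta)$. The two compensators therefore have densities $\pm\sum_bc_b\frac{1\pm a_b}{2}\nabla_bu$, which add up to the stated integrand. The two martingales have variances $\int\E\sum_bc_b\frac{(1\pm a_b)^2}{4}|\nabla_bu|^2ds$, and $Y$ is their sum. $\square$

\medskip
For $u=x$, Eqs.~(\ref{diss}) and (\ref{fb}) give
\begin{equation}
\E|\delta X|^2\le C\tau. \label{apriori}
\end{equation}
In this case both martingales have bounded jumps and predictable variation at most $C\tau$, so $\E|Y|^4\le C\tau^2$ for $\tau\ge1$.

Let $k$ be a smooth radial probability density supported in the unit disc, and put $k_\Lambda(z)=\Lambda^{-2}k(z/\Lambda)$. Extending $\eta$ periodically, define
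\[
\delta\rho_\Lambda(z)=\sum_yk_\Lambda(z-y)(\eta_y-N/M^2).
\]
Its initial variance is at most $C/\min(\Lambda,M)^2$. Applying (\ref{fb}) on $[0,s]$ gives, at time $s$,
\begin{equation}
\|\delta\rho_\Lambda(z)\|_{L^2}\le C\,\frac{1+\sqrt s/\Lambda}{\min(\Lambda,M)}+\frac C\Lambda\int_0^s\sqrt{I_{s'}}\,ds'. \label{homog}
\end{equation}

\noindent{\bf Lemma 4.} {\em If $M,t\to\infty$ in any manner, then $\varphi(t)\to\varphi_{\rm eq}(\theta)$.}

\noindent{\em Proof.} The lower bound holds because $\pi$ minimizes the free energy. For the upper bound, (\ref{diss}) provides $s\in[\sqrt t,t]$ with $sI_s\le C/\log t$. Choose $\Lambda$ with $\Lambda^2/s\to\infty$ and $\Lambda^2I_s\to0$. Then $\delta\rho_\Lambda(0)\to0$ at time $s$, by (\ref{homog}).

Let $B$ be the union of $j$ squares of side $\ell$, placed independently with weights proportional to $k_\Lambda$. With probability tending to one they are more than $R$ apart. The coverage $\rho_B$ of $B$ satisfies $\E|\rho_B-\theta|\le j^{-1/2}+o(1)$.

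By Lemma 2, every exchange within $B$ changes $\sqrt{f_s}$ by $o(1)$ in $L^2(\pi)$. Since $|B|$ is fixed, the conditional law of $\eta_B$ given the exterior approaches the canonical one, in mean total variation. We bound its partition function from below by sharing the adatoms evenly among the squares. The conditional entropy then obeys
\[
\frac{S(\eta_B|\eta_{B^c})}{|B|}\ge\frac{\beta\E H}{M^2}-\E\varphi_{\rm eq}(\rho_B)-\epsilon_\ell-o(1),
\]
where $\epsilon_\ell\to0$ as $\ell\to\infty$.

Now order all sites. Then $S(\eta_B|\eta_{B^c})\le\sum_{x\in B}S(\eta_x|\eta_y,\,y<x)$, and averaging over translates of $B$ bounds this by $|B|S/M^2$. Letting $j,\ell\to\infty$ gives $\limsup\varphi(s)\le\varphi_{\rm eq}(\theta)$. Finally, $\varphi(t)\le\varphi(s)$. $\square$

\section{Results and Discussion}

We first state the main result. Inequalities between matrices are meant as quadratic forms.

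\medskip\noindent{\bf Theorem.} {\em Let $M\to\infty$ and $\tau\to\infty$, with $t\ge0$ arbitrary. Pass to a subsequence along which $\Sigma\to\Sigma_\infty$ and the window-averaged law of $\eta$ converges locally to $\mu$. Then $\mu=\int\alpha\,m(d\alpha)$ is a mixture of pure phases with mean coverage $\theta$, and the following statements hold.

(a) The conductivity lies between the harmonic and arithmetic means:
\[
\Big(\int\sigma_\alpha^{-1}m(d\alpha)\Big)^{-1}\le\Sigma_\infty\le\bar\sigma .
\]
If also $t\to\infty$, the upper bound is attained when $\tau$ grows slowly enough.

(b) $\det\Sigma_\infty\ge\inf_\alpha\det\sigma_\alpha$.

(c) Suppose there are exactly two pure phases, with $\rho_-<\theta<\rho_+$, scalar conductivities $\sigma_\pm$, and lever-rule weights $m_\pm$. If $t/\tau$ stays bounded, then
\[
\tfrac12\tr\Sigma_\infty\le\bar\sigma-\frac{m_+m_-(\sigma_+-\sigma_-)^2}{m_-\sigma_++m_+\sigma_-+\max\sigma_\pm}.
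\]

(d) Suppose there are two phases as in (c), and $N=M^2/2$. Suppose also that the dynamics has square symmetry and an adatom--vacancy symmetry that interchanges the phases. Then $\Sigma_\infty\ge\sqrt{\sigma_+\sigma_-}$.}

\medskip
When the excess energy decays as a power of time, the slices of Ref.~\cite{Vat96} have $\tau$ proportional to $t$, as required in (c).

We begin the proof with a reduction. By (\ref{apriori}), dropping the first $\sqrt\tau$ of the window does not affect the limits, so we may assume $t\to\infty$. With $\bar I=\tau^{-1}\int_t^{t+\tau}I_s\,ds$, Lemma 4 and (\ref{diss}) give
\begin{equation}
\tau\bar I\to0,\qquad \int_0^{t+\tau}\sqrt{I_s}\,ds=o(\sqrt{t+\tau}). \label{small}
\end{equation}
The free energy is convex and lower semicontinuous in the state. Hence $\mu$ has coverage $\theta$ and free energy at most $\varphi_{\rm eq}(\theta)$. By the variational principle \cite{Geo}, a translation-invariant state with these properties is a Gibbs state at $\lambda$, and so are its ergodic components.

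\medskip\noindent{\em Upper bounds.} Apply (\ref{fb}) to $u=x+g$, with $g=g_k$ from Lemma 1. The integral is $o(\sqrt\tau)$ in $L^2$ by (\ref{small}), and $g$ is bounded. Thus $\Sigma_\infty\le\mu[e_g]$, where
\[
e_g=\tfrac12\eta_0\sum_bc_b\,\nabla_b(x+g)\otimes\nabla_b(x+g).
\]
Letting $k\to\infty$ proves $\Sigma_\infty\le\bar\sigma$. The case $g=0$, together with the fourth-moment bound after (\ref{apriori}), also shows that $|\delta X|^2/\tau$ is uniformly integrable.

For (c), we let the trial function respond to the domain pattern, as is done for static composites \cite{Mil}. By (\ref{homog}) and (\ref{small}), we can choose $\Lambda=o(\sqrt\tau)$, $\Lambda\to\infty$, such that $\delta\rho_\Lambda\to0$ in $L^2$ throughout the window. Fix $\ell$, and write $\partial$ for continuum derivatives. Let $\Gamma$ be the compactly supported radial function whose Laplacian is $k_\Lambda-k_\ell$. It satisfies $|\partial^j\Gamma(z)|\le C(\ell+|z|)^{-j}$ for $j=1,2,3$. Define
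\[
\psi(z)=\sum_y\Gamma(z-y)(\eta_y-N/M^2),\qquad P=1+\gamma\,\partial^2\psi,
\]
where $\partial^2\psi$ is the Hessian and $\gamma$ is a fixed number.

The trace of the Hessian is $-\delta\rho$, where $\delta\rho=\delta\rho_\ell-\delta\rho_\Lambda$ is bounded. By Plancherel's identity, its traceless part has the spatial mean square of $\delta\rho/\sqrt2$. By the Calder\'on--Zygmund inequality \cite{Ste}, the spatial mean of $|P|^4$ is bounded uniformly in $M,\ell,\Lambda$. Since $|\partial P|\le C/\ell$, lattice averages and continuum averages agree up to $O(1/\ell)$.

We apply (\ref{fb}) to $u=x+\gamma\,\partial\psi(x)+P(x)g$, for which $u-x=O(\Lambda)=o(\sqrt\tau)$. If $b$ carries an adatom from $y$ to $y+e$, then
\begin{equation}
\nabla_bu=P(x)\nabla_b(x+g)-\gamma\,\partial^2\Gamma(x-y)e+r_b, \label{trial}
\end{equation}
with $\partial^2\Gamma$ summed over periodic images. The remainder $r_b$ is dominated by a deterministic kernel with sum $O(1/\ell)$. The Fourier transform of $\partial^2\Gamma$ is at most $C(1+\ell|q|)^{-3}$. By Poisson summation and Plancherel's identity, the middle term has squared sum $O(\ell^{-2})$ over $b$, and convolution with $\partial^2\Gamma$ is bounded in $L^2$ on the periodic lattice.

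Each term of (\ref{trial}) therefore contributes $O(\sqrt{I_s})$, in $L^1$, to the integrand of (\ref{fb}). So $(\delta X-Y)/\sqrt\tau\to0$ in probability. Uniform integrability of $|\delta X|^2/\tau$ and the bound on $|P|^4$ now give
\[
\tr\Sigma_\infty\le\limsup\langle\tr(Pe_gP)\rangle+O(1/\ell).
\]

Since $P$ varies slowly, we may replace $e_g$ by its average over a square of side $\sqrt\ell$, at a cost $O(\ell^{-1/2})$. As $\ell\to\infty$, this average tends to $\alpha[e_g]$ in $L^2(\mu)$, and $\delta\rho_\ell(0)$ tends to $\rho_\alpha-\theta$. As $k\to\infty$, $\alpha[e_g]\to\sigma_\alpha$. The bound on $|P|^4$ controls these replacements. Bounding $\sigma_\alpha$ by its maximum on the traceless part of $P$, we obtain
\[
\tr\Sigma_\infty\le\sum_\pm m_\pm\Big[2\sigma_\pm\Big(1-\frac\gamma2(\rho_\pm-\theta)\Big)^2
+\frac{\gamma^2}{2}(\rho_\pm-\theta)^2\max(\sigma_+,\sigma_-)\Big].
\]
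Minimizing over $\gamma$ proves (c).

\medskip\noindent{\em Lower bounds.} From now on, let
\[
u(x,\eta)=\E[X_{t+\tau}\,|\,X_s=x,\ \eta(s)=\eta]=x+w(x,\eta),
\]
with the dependence on $s$ suppressed. Along the trajectory, $u$ is a martingale ending at $X_{t+\tau}$. Its variance and (\ref{apriori}) give
\begin{equation}
C\ge\Sigma\ge\Big\langle\tfrac12\eta_0\sum_bc_b\nabla_bu\otimes\nabla_bu\Big\rangle,
\qquad\langle\eta_0|w|^2\rangle\le C\tau. \label{mart}
\end{equation}

For fixed $\tau$, the finite speed of propagation lets us approximate $w$ by local functions, uniformly in $M$. Then (\ref{var}) and (\ref{mart}) give $\liminf\Sigma\ge\bar\sigma$ as $M,t\to\infty$. Because $\mu$ is stationary, a diagonal argument proves the last assertion of (a).

For long windows, the difficulty is that rare walls of empty or fully occupied sites might block the tracer without being visible in $\mu$. The next lemma rules this out.

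\medskip\noindent{\bf Lemma 5.} {\em There is a periodic random field $W(x)$, defined on all sites, whose joint law with $(\eta,w)$ is translation invariant. It satisfies $\eta_0W(0)=\eta_0w(0,\eta)$ with probability tending to one, and its nearest-neighbor differences are uniformly integrable under $\langle\cdot\rangle$ along the sequence.}

\noindent{\em Proof.} By (\ref{small}), choose $K\to\infty$ with $K\le\tau^{1/8}$ and $K^3\tau\bar I\to0$. Let $\hat w$ be the projection of $w$ onto the ball of radius $K\sqrt\tau$, and put $r=\lceil K\tau^{1/4}\rceil$. Partition the lattice into rectangular cells with sides between $r$ and $2r$, using a single cell if $M<r$. Shift the partition uniformly at random.

We first compare adjacent cells $Q,Q'$. Long exchanges at this intermediate scale were also used in Ref.~\cite{Qua06}. Let $V_x$ be the energy of inserting an adatom at $x$. Let $A_Q$ and $B_Q$ be the cell averages of $\eta_xe^{\beta V_x}$ and $1-\eta_x$. Then
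\[
\Omega=A_QB_{Q'}-A_{Q'}B_Q
\]
is the average of $\omega_{xy}-\omega_{yx}$ over $x\in Q$, $y\in Q'$, where $\omega_{xy}=\eta_x(1-\eta_y)e^{\beta V_x}$. For sites more than $R$ apart,
\[
\pi[f\Omega(\omega_{xy}-\omega_{yx})]=\pi[\omega_{xy}(f\Omega-f^{xy}\Omega^{xy})].
\]
The remaining pairs form a fraction $O(r^{-2})$, and $|\Omega^{xy}-\Omega|\le Cr^{-2}$. Lemma 2 and the Schwarz inequality give
\[
\E\Omega^2\le Cr^{-2}+Cr\sqrt I\,(\E\Omega^2+r^{-4})^{1/2},
\]
and hence $\langle\Omega^2\rangle\le C(r^2\bar I+r^{-2})$.

The numbers $Z_Q=A_Q/(A_Q+B_Q)$ and $1-Z_Q$ are comparable to the fractions of adatoms and vacancies in $Q$. Moreover, $|Z_Q-Z_{Q'}|\le C|\Omega|$. For $x\in Q$, let $\chi(x)\in[0,1]$ be a fixed Lipschitz function of $Z_Q$ that vanishes near 0 and 1 and equals one on a sufficiently wide middle interval. Tiling $Q$ by large fixed squares and using the convergence to $\mu$, we see that $\chi(0)=1$ with probability tending to one. Only a fraction $O(1/r)$ of the bonds join different cells, so for a unit vector $e$,
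\begin{equation}
K\sqrt\tau\,\langle|\chi(e)-\chi(0)|\rangle\le CK\sqrt\tau\,(\bar I^{1/2}+r^{-2})\to0. \label{cut}
\end{equation}

Let $y(x)$ be the adatom nearest to $x$ in the maximum norm, with ties broken covariantly. We define
\[
W(x)=\chi(x)\,\hat w(y(x),\eta).
\]
The asserted agreement with $w$ follows from (\ref{mart}). In view of (\ref{cut}), it remains to prove uniform integrability of $\chi(0)d$, where $d=|\hat w(y(e),\eta)-\hat w(y(0),\eta)|$.

Let $n_0\ge1$ be the radius of the smallest square about the origin that contains both an adatom and a vacancy. We claim that, for $n\le r$,
\begin{equation}
\langle\one\{\chi(0)>0,\ n_0>n\}\rangle\le Ce^{-cn^2}+Cr^2\bar I. \label{void}
\end{equation}
We may assume $n<M$. The square of radius $n$ then meets the cell $Q\ni0$ in at least $cn^2$ sites $z_1,z_2,\dots$. If $\chi(0)>0$, then $Q$ has at least $c|Q|$ adatoms and $c|Q|$ vacancies. This event is invariant under exchanges within $Q$. Let $p_j$ be the probability that it occurs and that $z_1,\dots,z_j$ are empty. Move an adatom from $y\in Q$ to $z_j$, use (\ref{transfer}), and average over $y$. This gives
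\[
p_j\le C(p_{j-1}-p_j)+Cr^2\bar I,
\]
and so $p_j\le e^{-cj}+Cr^2\bar I$. Fully occupied squares are treated in the same way, which proves (\ref{void}).

Suppose now that $n_0=n$. The square of radius $n+2$ contains $y(0)$, $y(e)$ and a vacancy. If this square does not fit, we use the whole lattice. Within it, $O(n)$ allowed jumps can take the tracer from $y(0)$ to $y(e)$ and restore $\eta$, as follows.

If there are only two adatoms in the square, they can be interchanged directly. Otherwise, we permute these two and a third adatom cyclically, using a vacancy as the blank of a sliding puzzle. We bring the three adatoms and the blank into a $4\times4$ corner in $O(n)$ slides, perform the three-cycle there, and undo the preparatory slides. Each slide is either an allowed jump or has no effect.

There are at most $(Cn^2)^{Cn}$ such sequences of jumps. To each squared increment of $\hat w$ along them we apply (\ref{transfer}) repeatedly. Using (\ref{mart}) and $K^2\tau\bar I\to0$, we find
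\begin{equation}
\langle d^2\,\one\{n_0=n\}\rangle\le e^{Cn\log(n+1)}. \label{path}
\end{equation}

Put $n_*=C_*\sqrt{\log\tau}$ with $C_*$ large. Since $d\le2K\sqrt\tau$, the event $n_0>n_*$ contributes at most $CK\tau^{1/2-cC_*^2}+CK^3\tau\bar I\to0$ to $\langle\chi(0)d\rangle$. The range $j<n_0\le n_*$ contributes at most
\[
C\sum_{j<n\le n_*}e^{Cn\log(n+1)}\big(e^{-cn^2}+r^2\bar I\big)^{1/2}.
\]
Here $r^2\bar I\le\tau^{-1/2}$ and $e^{Cn_*\log(n_*+1)}=\tau^{o(1)}$. The sum therefore vanishes on taking the limit along the sequence and then $j\to\infty$. The part with $n_0\le j$ is bounded in $L^2$ by (\ref{path}). $\square$

\medskip
The same paths show that the $\sigma_\alpha$ are uniformly positive. In a pure phase, $\alpha[n_0>n]\le Ce^{-cn^2}$. For $u'=p\cdot x+g$ with $g$ local, the difference $u'(y(e),\eta)-u'(y(0),\eta)$ has mean $p\cdot e$, and its $L^1$ norm is at most $C\|\nabla u'\|_\alpha$. Thus $\sigma_\alpha\ge c$.

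We now pass to a local limit. We record $\eta$, the differences of $W$, and all differences between values $u(x,\zeta)$, where $\zeta$ is a finite rearrangement of $\eta$. These variables are tight by Lemma 5, the path construction, and (\ref{transfer}) applied to indicator functions. Let $\mathbb E$ denote expectation in a subsequential limit.

The limit law is translation invariant, $\eta$ has law $\mu$, and $u(x,\eta)-x-W(x)$ is constant on occupied sites. Since $\pi|f-f^b|\le C\sqrt I$, the law satisfies detailed balance for the maps $(\eta,u)\to(\eta^b,u)$, with $u$ taken modulo constants. By Fatou's lemma, the lower bound on $\Sigma$ in (\ref{mart}) holds for $\Sigma_\infty$ with $\mathbb E$ in place of $\langle\cdot\rangle$.

Define the random matrix $F$ by letting $(F-1)e_i$ be the conditional mean of $W(e_i)-W(0)$ given the translation-invariant events. It is the large-scale slope of $u$, since the $L^1$ ergodic theorem gives
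\begin{equation}
\mathbb E\,|y+W(y)-W(0)-Fy|=o(|y|). \label{sub}
\end{equation}

\noindent{\bf Lemma 6.} {\em With $\alpha$ denoting the phase of $\eta$,}
\[
\Sigma_\infty\ge\mathbb E[F\sigma_\alpha F^{\mathsf T}],\qquad\mathbb EF=1,\qquad\mathbb E\det F=1 .
\]

\noindent{\em Proof.} For fixed $b$, translation invariance and (\ref{mart}) give
\[
\mathbb E\sum_y\eta_yc_b|\nabla_bu(y,\eta)|^2<\infty .
\]
A single jump thus changes $u(\cdot,\eta)$ by a bounded function, and leaves both $F$ and $\alpha$ unchanged. We may therefore condition on $(\alpha,F)$ and retain translation invariance, detailed balance and (\ref{sub}). Under the conditional law $\eta$ has law $\alpha$, and we define $(\cdot,\cdot)$ as before using this law.

Fix $p$, and put $q=F^{\mathsf T}p$ and $v=p\cdot u-q\cdot x$. We will show that $(\nabla v,h_q)=0$. For $\kappa,\ell>0$, consider
\[
G(x,\eta)=\sum_yk_\ell(y-x)\,\eta_y\,[v(x,\eta)-v(y,\eta)]_{\kappa\ell},
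\]
where the bracket truncates at $\pm\kappa\ell$. This function is bounded and translation covariant. At $x=0$,
\[
\nabla_bG=\sum_yk_\ell(y)\eta_y\vartheta_{b,y}\,[\nabla_bv(0,\eta)-\nabla_bv(y,\eta)]+\varepsilon_b .
\]
Here $\vartheta_{b,y}\in[0,1]$ is a difference quotient of the truncation, and $\varepsilon_b$ comes from the change of the weights $k_\ell$. It is $O(\kappa)$ for a jump of the tracer, and $O(\kappa\ell^{-2})$ for each of $O(\ell^2)$ other bonds. So $\|\varepsilon\|\le C\kappa$.

Let $\ell\to\infty$. By (\ref{sub}) and the ergodic theorem, $\sum_yk_\ell(y)\eta_y\vartheta_{b,y}\to\rho_\alpha$ in probability for each $b$, on the event $\eta_0c_b>0$. The terms containing $\nabla_bv(0,\eta)$ thus converge to $\rho_\alpha\nabla v$ in norm. The terms containing $\nabla_bv(y,\eta)$ have bounded norm, by Jensen's inequality. For each fixed $b$ their mean square is $O(\ell^{-2})$, so they converge weakly to zero.

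Equation (\ref{ibp}) holds for $G$, because its derivation uses only detailed balance and translation invariance. Lemma 1 then gives $(\nabla G,h_q)=0$. Hence $\rho_\alpha|(\nabla v,h_q)|\le C\kappa\|h_q\|$ for every $\kappa$, and so $(\nabla v,h_q)=0$. It follows that $(\nabla(p\cdot u),h_q)=\|h_q\|^2$, and therefore
\[
\|\nabla(p\cdot u)\|^2\ge\|h_q\|^2=q\cdot\sigma_\alpha q .
\]
Averaging proves the first assertion. Since $\sigma_\alpha\ge c$, it also gives $\mathbb E|F|^2<\infty$.

The differences of $W$ have mean zero before the limit and are uniformly integrable. Hence $\mathbb EF=1$.

For the determinant, interpolate $W$ piecewise linearly and let $W_j$ be its convolution with $k_j$. At a uniformly chosen point, $1+\partial W_j$ converges to $F$ in law and with first moments, as $M\to\infty$ and then $j\to\infty$. We use Lipschitz truncation \cite{AF}. For $L\ge1$, it provides a periodic $CL$-Lipschitz function that agrees with $W_j$ outside a set of relative area at most $C/L$ times the spatial mean of $|\partial W_j|\one\{|\partial W_j|>L\}$.

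The Jacobian determinant of the identity plus a periodic Lipschitz map has spatial mean one. Let $\det_L$ be the determinant multiplied by a continuous cutoff that equals one up to norm $CL+2$ and vanishes beyond twice that norm. Comparing the two maps and passing to the limit gives
\[
|\mathbb E\,{\det}_LF-1|\le CL\,\mathbb E\big[|F-1|\,\one\{|F-1|\ge L\}\big].
\]
The right side vanishes as $L\to\infty$, because $F$ is square integrable. $\square$

\medskip
The remaining steps are those of the theory of composites \cite{Mil}. Lemma 6 gives $p\cdot\Sigma_\infty p\ge2p\cdot q-q\cdot\mathbb E[\sigma_\alpha^{-1}]q$ for every fixed $q$. Optimizing over $q$ completes (a).

For $2\times2$ matrices, $\tr(B\sigma B^{\mathsf T})\ge2|\det B|\sqrt{\det\sigma}$. Taking $B=\Sigma_\infty^{-1/2}F$, we obtain
\[
\sqrt{\det\Sigma_\infty}\ge\mathbb E\big[|\det F|\sqrt{\det\sigma_\alpha}\,\big],
\]
which proves (b).

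For (d), we carry out the construction jointly for a tagged adatom and a tagged vacancy, marking the latter by primes. By symmetry, $\Sigma'_\infty=\Sigma_\infty$ is a scalar and $\sigma_\alpha\sigma'_\alpha=\sigma_+\sigma_-$ in both phases. Let $F_1$ be the first row of $F$ and $F_2'$ the second row of $F'$. The determinant argument, applied to the first component of $W$ and the second component of $W'$, gives $\mathbb E[|F_1||F_2'|]\ge1$. By the Schwarz inequality,
\[
\Sigma_\infty^2\ge\mathbb E[\sigma_\alpha|F_1|^2]\;\mathbb E[\sigma'_\alpha|F_2'|^2]\ge\sigma_+\sigma_- .
\]
This completes the proof of the Theorem.

\medskip
We turn to its consequences. If all pure phases have the same conductivity $\sigma$, then (a) gives
\[
\lim_{M,\tau\to\infty}\ \sup_{t\ge0}\,|D-\sigma/\theta|=0 .
\]
This covers every case with a single translation-invariant Gibbs state, including critical points and ordered phases. An example is nearest-neighbor repulsion at $\theta=1/2$ and any temperature, since the two $c(2\times2)$ states are translates of each other and there are no other extremal states \cite{Aiz}. Taking $t,\tau\to\infty$ before $M\to\infty$ also shows that the finite-size equilibrium tensor converges. This extends the result of Ref.~\cite{LOV} to interacting adatoms.

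The equilibrium value is not always attained. Consider a nearest-neighbor attraction $J$ with TDA rates. Below $T_c$ there are two pure phases at coexistence \cite{Aiz}, a gas ($-$) and a liquid ($+$), and the symmetries in (d) hold. Put $z=e^{-2\beta J}$ and $c_0=e^{-\beta\Delta}$. We show that, as $T\to0$,
\begin{equation}
\sigma_+\le\big(\tfrac35+o(1)\big)zc_0,\qquad\sigma_-\ge(1-o(1))zc_0. \label{lowT}
\end{equation}

In the liquid, Peierls estimates give probability $z(1+o(1))$ for a vacancy at a given site, and $o(z)$ for two vacancies in a fixed region. Uphill rates are at most $c_0$, so by detailed balance the latter configurations contribute $o(zc_0)$ to (\ref{var}). Take $p=e_1$ and $g=\gamma(\eta_{-e_1}-\eta_{e_1})$. The jumps of a single vacancy contribute $zc_0[(1-2\gamma)^2+6\gamma^2]$ to leading order, and $\gamma=1/5$ gives the first bound.

In the gas, keep only the jumps of the tracer in (\ref{var}). Call a bond free if no other adatom lies within distance one of its ends. By the Gibbs property, $\sigma_-/zc_0$ is at least the conductivity of the network of free bonds, with unit conductances, in the gas phase. Join two dual sites whenever the bond between them is not free. To each dual site, assign the smallest second coordinate in its cluster. By Peierls estimates, this function differs from the second coordinate by a stationary field that tends to zero in $L^2$. Its rotated gradient is a divergence-free current on the free bonds, with mean $e_1$ and mean square $1+o(1)$. The Schwarz inequality gives the second bound.

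Now let $N=M^2/2$ and $\zeta=\sigma_+/\sigma_-<1$. In short late windows the mobility tends to the equilibrium value $D_{\rm eq}=\sigma_++\sigma_-$. In windows with $t/\tau$ bounded, every limit point instead obeys
\[
\frac{2\sqrt\zeta}{1+\zeta}\le\frac{D}{D_{\rm eq}}\le1-\frac{(1-\zeta)^2}{(1+\zeta)(3+\zeta)} .
\]
By (\ref{lowT}), the permanent deficit is at least $1/36-o(1)$ at low temperature. The two bounds differ only at third order in $1-\zeta$. For $\zeta=1/2$, for instance, they are approximately $0.943$ and $0.952$.

Finally, we return to O/W(110). Here we assume that the pure phases at the given coverage and temperature are $p(2\times1)$ and its mirror image $p(1\times2)$. This assumption comes from experiment and simulation \cite{Ala02}, and is not proved here. In axes adapted to the mirror, the two single-domain diffusion tensors have diagonal entries $d_1,d_2$ and off-diagonal entries $\pm\kappa\sqrt{d_1d_2}$. By symmetry the phases have equal weights and $D$ is diagonal. Parts (a) and (b) give, in the limit,
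\[
D_{11}\le d_1,\qquad D_{22}\le d_2,\qquad D_{11}D_{22}\ge(1-\kappa^2)\,d_1d_2 .
\]
Any enhancement of the mobility over its equilibrium value is therefore a transient. The free-energy barriers $-k_BT\ln D_{ii}$ are asymptotically at least as large as in equilibrium, and their two excesses add up to at most $-k_BT\ln(1-\kappa^2)$. The systematic error of a late-stage measurement is thus controlled by the equilibrium anisotropy of a single domain, and is of second order in it.

Several questions remain open. Our limits come without a rate, so they do not describe the early slices of Ref.~\cite{Vat96}. We have not shown that the deficit is nonzero for $p(2\times1)$ ordering, and we have not treated the collective mobility. For the symmetric attractive gas, the exact result for static composites \cite{Dyk} suggests that the lower bound in (d) is attained. A proof would seem to require information on the orientational order of the domain pattern at the scale $\sqrt\tau$.

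\begin{thebibliography}{99}
\bibitem{Ala02} T. Ala-Nissila, R. Ferrando and S. C. Ying, Adv. Phys. 51 (2002) 949.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. 104 (1986) 1.
\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. 55 (1989) 787.
\bibitem{Spo90} H. Spohn, J. Stat. Phys. 59 (1990) 1227.
\bibitem{Vat96} I. Vattulainen, J. Merikoski, T. Ala-Nissila and S. C. Ying, Non-equilibrium surface diffusion in the O/W(110) system, Surf. Sci. 366 (1996) L697.
\bibitem{Nik01} P. Nikunen, I. Vattulainen and T. Ala-Nissila, J. Chem. Phys. 114 (2001) 6335.
\bibitem{Mas07} M. Ma\v{s}\'{\i}n, I. Vattulainen, T. Ala-Nissila and Z. Chvoj, J. Chem. Phys. 126 (2007) 114705.
\bibitem{GL} C. Godr\`eche and J. M. Luck, J. Phys. A 36 (2003) 9973.
\bibitem{Qua92} J. Quastel, Commun. Pure Appl. Math. 45 (1992) 623.
\bibitem{Rez94} F. Rezakhanlou, Commun. Pure Appl. Math. 47 (1994) 943.
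\bibitem{JLS} M. D. Jara, C. Landim and S. Sethuraman, Probab. Theory Relat. Fields 145 (2009) 565.
\bibitem{LOV} C. Landim, S. Olla and S. R. S. Varadhan, Ann. Probab. 30 (2002) 483.
\bibitem{Jar06} M. Jara, Ann. Probab. 34 (2006) 2365.
\bibitem{VY} S. R. S. Varadhan and H.-T. Yau, Asian J. Math. 1 (1997) 623.
\bibitem{HS} Z. Hashin and S. Shtrikman, J. Appl. Phys. 33 (1962) 3125.
\bibitem{Dyk} J. B. Keller, J. Math. Phys. 5 (1964) 548; A. M. Dykhne, Sov. Phys. JETP 32 (1971) 63.
\bibitem{Mil} G. W. Milton, The Theory of Composites (Cambridge University Press, 2002).
\bibitem{Lig} T. M. Liggett, Interacting Particle Systems (Springer, 1985).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. 118 (1988) 31.
\bibitem{SY} H. Spohn and H.-T. Yau, J. Stat. Phys. 79 (1995) 231.
\bibitem{Qua06} J. Quastel, Ann. Probab. 34 (2006) 1990.
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque 157--158 (1988) 249.
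\bibitem{Geo} H.-O. Georgii, Gibbs Measures and Phase Transitions (de Gruyter, 1988), Chs. 14 and 15.
\bibitem{Ste} E. M. Stein and G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces (Princeton University Press, 1971), Chs. VI and VII.
\bibitem{AF} E. Acerbi and N. Fusco, Arch. Ration. Mech. Anal. 86 (1984) 125; L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions (CRC Press, 1992), Sec. 6.6.
\bibitem{Aiz} M. Aizenman, Commun. Math. Phys. 73 (1980) 83; Y. Higuchi, in: Random Fields, Colloq. Math. Soc. J\'anos Bolyai 27 (North-Holland, 1981) 517.
\end{thebibliography}

\end{document}
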